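\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{res}}

\title[Instability of finite-gap solutions of KP-I]{Relative periods of Abelian differentials and instability of finite-gap solutions of KP-I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real nonsingular finite-gap solution of the KP-I equation with a smooth spectral curve of positive genus is unstable, both linearly and nonlinearly. The perturbations can be taken in the Schwartz class or, for a periodic solution, periodic with multiple periods. The proof expresses the growth rates through relative periods of a two-parameter family of Abelian differentials. A residue formula for the second derivatives of these periods shows that the growth rates cannot vanish identically. This extends the known linear instability of cnoidal waves to an arbitrary number of phases.
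\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili equation was introduced to study the transverse stability of nonlinear waves \cite{KP}. We consider its version with positive dispersion, the KP-I equation
\begin{equation}\label{KP}
(4u_t+6uu_x+u_{xxx})_x=3u_{yy}\;.
\end{equation}
Its multi-phase waves are the finite-gap solutions, which Krichever constructed from Riemann surfaces of arbitrary genus $g$ \cite{Kr77}. The real nonsingular ones were described by Dubrovin and Natanzon \cite{DN}. For $g=1$ they are the cnoidal waves.

The stability of travelling waves of \eqref{KP} has been studied in detail. The line soliton is unstable \cite{KP,Zakharov}, also in the nonlinear sense \cite{RT}, whereas the lump is orbitally stable \cite{LW}. The instability of cnoidal waves was found by Kuznetsov, Spector and Fal'kovich \cite{KSF}. It was later established by spectral methods in \cite{JZ,Haragus,HSS} and recovered from modulation theory in \cite{ABW}. These results on cnoidal waves concern linearized equations, and they use the fact that the wave is stationary in a moving frame.

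For $g\geq 2$ there is in general no such frame. The closest earlier work is Krichever's perturbation theory \cite{Kr89}. There the linearized equation is solved by products of Baker--Akhiezer functions taken at two points of the spectral curve. The product is bounded in space when the two points are in resonance, and for KP-II all resonances are harmless. For KP-I one has to decide whether there are resonances which grow in time. This is a question about coincidences among the values of three Abelian integrals. We are not aware of an answer for $g\geq 2$.

In this paper we show that growing resonances exist on every spectral curve of positive genus, and that they occur at arbitrarily long wavelengths (Theorem \ref{thlin}). We then prove nonlinear instability. For every $T>0$ there is a Schwartz perturbation of size $O(e^{-\gamma T})$ which reaches a fixed size at time $T$ (Theorem \ref{thloc}). A periodic solution is orbitally unstable on all sufficiently large multiples of its period cell (Theorem \ref{thper}). No assumption is made on the amplitude or on the frequencies. In particular, every real nonsingular finite-gap solution of the KdV equation is transversely unstable as a solution of \eqref{KP}.

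The main step is to regard the linear combinations of the differentials of quasi-momenta and quasi-energy as a family in the space of meromorphic Abelian differentials. If no resonance grew, then the relative periods would satisfy a linear relation along this family, and we show that they satisfy none. The argument is in the spirit of Lie's theorem on double translation surfaces and the converse of Abel's theorem, see \cite{Little}. The passage to the nonlinear equation combines Darboux transformations at resonant points, as in \cite{Zakharov,EFM}, with a continuous superposition of the kind used in the dressing method \cite{ZM}.

\section{Real spectral curves and finite-gap solutions}

Denote by $\G$ a compact Riemann surface of genus $g$ with an antiholomorphic involution $\sigma$. We assume that the fixed set $\G_\R$ divides $\G$ into two open halves $\G^+$ and $\sigma\G^+$, and we orient it as the boundary of $\G^+$. Fix a point $P_\infty\in\G_\R$ and a local parameter $1/k$ at $P_\infty$ such that $k\circ\sigma=\bar k$ and $\im k>0$ on $\G^+$.

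For $j=1,2,3$ let $dp_j$ be the \emph{real-normalized} differential with singular part $d(k^j)$. It is the unique differential which is holomorphic outside $P_\infty$, differs from $d(k^j)$ by a holomorphic differential near $P_\infty$, and has real periods. Uniqueness gives $\sigma^*dp_j=\overline{dp_j}$.

Let $\Uc\subset\G$ be a $\sigma$-invariant topological disc containing $P_\infty$. It can be chosen to contain any given point of $\G^+$. On $\Uc$ we fix the primitives $p_j=k^j+O(1/k)$, so that $p_j\circ\sigma=\overline{p_j}$. Their imaginary parts extend to single-valued harmonic functions on $\G\setminus\{P_\infty\}$ which are odd under $\sigma$. For $\bx=(x,y,t)$ we put
\[
\varphi=xp_1+yp_2+tp_3\;.
\]

Consider the line bundles $\Lc$ of degree $g-1$ with an isomorphism $\Lc\otimes\overline{\sigma^*\Lc}\cong K_\G$ under which $s\cdot\overline{\sigma^*s}$ is non-negative on $\G_\R$ for every local section $s$. They form a real $g$-dimensional torus \cite[Ch.~VI]{Fay}. If $\Lc_0$ is one of them, then the others are $\Lc_\chi=\Lc_0\otimes\chi$. Here $\chi$ runs through the identity component $\T$ of the group of $\sigma$-invariant unitary characters of $H_1(\G,\Z)$. We regard sections of $\Lc_\chi$ as multivalued sections of $\Lc_0$ with multiplier $\chi$. For a global section $s$, Cauchy's theorem gives $\int_{\G_\R}s\cdot\overline{\sigma^*s}=0$. Hence $H^0(\Lc_\chi)=H^1(\Lc_\chi)=0$ for all $\chi\in\T$.

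Therefore $\Lc_\chi$ has a Szeg\"o kernel. This is a section of $\Lc_\chi$ in $P$ and of $K_\G\otimes\Lc_\chi^{-1}$ in $Q$, whose only singularity is a simple pole on the diagonal. Its expression in theta functions \cite[Ch.~II]{Fay} shows that it is real-analytic in $\chi$. Choose a nonvanishing section $e$ of $\Lc_0$ on $\Uc$ such that $\omega_0=e\cdot\overline{\sigma^*e}$ equals $-d(1/k)$ at $P_\infty$. In the frames $e$ and $\overline{\sigma^*e}$ the kernel is a function $S_\chi(P,Q)$ on $\Uc\times\Uc$, and
\begin{equation}\label{szego}
S_\chi(P,Q)=\Big(\int_Q^P\omega_0\Big)^{-1}+O(1)\quad (P\to Q)\;,\qquad
\overline{S_\chi(P,Q)}=-S_\chi(\sigma Q,\sigma P)\;.
\end{equation}
The second relation follows from the first by uniqueness of the kernel.

Given $\chi_0\in\T$, define a linear flow on $\T$ by $\chi(\bx)(c)=\chi_0(c)\exp(-i\oint_c d\varphi)$. The Baker--Akhiezer function and its dual are
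\[
\psi(P)=e^{i\varphi(P)}S_{\chi(\bx)}(P,P_\infty)\;,\qquad
\psi^*(Q)=-e^{-i\varphi(Q)}S_{\chi(\bx)}(P_\infty,Q)\;.
\]

\begin{proposition}[\cite{Kr77,DN,Kr89}]\label{propBA}
There are smooth functions $\mathfrak u:\T\to\R$ and $\mathfrak w:\T\to\C$ such that $u=\mathfrak u(\chi(\bx))$ solves \eqref{KP} and, with $w=\mathfrak w(\chi(\bx))$,
\begin{align}
\psi_y&=-i(\psi_{xx}+u\psi)\;, & \psi_t&=-\psi_{xxx}-\tfrac32u\psi_x-w\psi\;,\label{lax}\\
\psi^*_y&=i(\psi^*_{xx}+u\psi^*)\;, & \psi^*_t&=-\psi^*_{xxx}-\tfrac32(u\psi^*)_x+w\psi^*\;.\label{adj}
\end{align}
\end{proposition}

These are the real nonsingular solutions $u=2\p_x^2\log\theta(xU+yV+tW+Z)+\mathrm{const}$ of \cite{DN}. We call them \emph{finite-gap solutions of genus $g$}. The real nonsingular finite-gap solutions of KdV arise when $\G$ is hyperelliptic with real branch points, $P_\infty$ is a branch point and $k^2$ is the spectral parameter.

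For solutions $\psi$, $\psi^*$ of \eqref{lax}, \eqref{adj} introduce the $1$-form
\[
\varpi(\psi,\psi^*)=\psi\psi^*\,dx-i(\psi_x\psi^*-\psi\psi^*_x)\,dy
-\big(\psi_{xx}\psi^*-\psi_x\psi^*_x+\psi\psi^*_{xx}+\tfrac32u\psi\psi^*\big)dt\;.
\]
We shall use the binary Darboux transformation in the following form.

\begin{proposition}[\cite{MS,OS}]\label{propDT}
Let $\psi_1,\dots,\psi_n$ solve \eqref{lax}, let $\psi_1^*,\dots,\psi_n^*$ solve \eqref{adj}, and let $dM_{ij}=\varpi(\psi_i,\psi_j^*)$. For any $\mu_1,\dots,\mu_n\in\C$ the function $u+2\p_x^2\log\det(\delta_{ij}+\mu_iM_{ij})$ solves \eqref{KP} wherever the determinant is nonzero.
\end{proposition}

The potentials $M_{ij}$ are provided by the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov \cite{GO},
\begin{equation}\label{defM}
M(P,Q)=-i\,e^{i(\varphi(P)-\varphi(Q))}S_{\chi(\bx)}(P,Q)\;.
\end{equation}
We include a proof of the properties that we need.

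\begin{proposition}\label{propM}
Let $P,Q$ be distinct points of $\Uc\setminus\{P_\infty\}$. Then
\begin{equation}\label{eqM}
\overline{M(P,Q)}=M(\sigma Q,\sigma P)\;,\qquad dM(P,Q)=\varpi(\psi(P),\psi^*(Q))\;,
\end{equation}
where $d$ acts on $\bx$. For any fixed $y$ and $t$, the function $\p_xM(P,Q)$ does not vanish identically in $x$.
\end{proposition}

\begin{proof}
The first relation follows from \eqref{szego}.

As a function of $P$, the kernel $M$ continues to a section of the fixed bundle $\Lc_{\chi_0}$ over $\G\setminus\{P_\infty\}$. Its residue at $P=Q$ does not depend on $\bx$. Hence $e^{-i\varphi(P)}\p_xM$ is a section of $\Lc_{\chi(\bx)}$ which is regular at $Q$, and near $P_\infty$ it equals $-k\psi^*(Q)+O(1)$. The section $e^{-i\varphi}\psi=-k+O(1)$ spans $H^0(\Lc_{\chi(\bx)}(P_\infty))$. Therefore $\p_xM=\psi(P)\psi^*(Q)$.

Write $\varpi=\psi\psi^*dx+\varpi_2\,dy+\varpi_3\,dt$. Equations \eqref{lax} and \eqref{adj} give $(\psi\psi^*)_y=\p_x\varpi_2$ and $(\psi\psi^*)_t=\p_x\varpi_3$. So $\p_yM-\varpi_2$ and $\p_tM-\varpi_3$ are independent of $x$. Each of them is the product of $e^{i(\varphi(P)-\varphi(Q))}$ and a bounded function. If $\im p_1(P)\neq\im p_1(Q)$, they tend to zero at one end of the $x$-axis and hence vanish. By continuity they vanish for all $P,Q$.

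Finally, the sections $e^{-i\varphi}\p_x^n\psi$ with $0\le n<N$ have poles of orders $1,\dots,N$ at $P_\infty$. They therefore form a basis of $H^0(\Lc_{\chi(\bx)}(NP_\infty))$. For large $N$ this space has no base points, so $\psi(P)$ is not identically zero in $x$. The same argument applies to $\psi^*(Q)$. Both functions are real-analytic in $x$, so their product is not identically zero.
\end{proof}

\section{Variational formul\ae\ for relative periods}

Consider the family of Abelian differentials on $\G$
\begin{equation}\label{defv}
v=dp_3-\alpha\,dp_1-\beta\,dp_2\;,\qquad(\alpha,\beta)\in\C^2\;.
\end{equation}
Each of them has a single pole, of order four, and the absolute periods are affine functions of $(\alpha,\beta)$. Let $R$ be a simple zero of $v$ at which $dp_2\neq0$. Locally $R$ is a holomorphic function of $(\alpha,\beta)$, and we put
\[
z_R=p_3(R)-\alpha p_1(R)-\beta p_2(R)\;.
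\]
The differences $z_R-z_{R'}$ are the relative periods of $v$. Another choice of branches of the $p_j$ changes $z_R$ by an affine function.

It is convenient to write
\begin{equation}\label{defh}
v=(h-\beta)\,dp_2\;,\qquad h=\frac{dp_3-\alpha\,dp_1}{dp_2}\;.
\end{equation}
For fixed $\alpha$, the zero $R$ is a local inverse of the meromorphic function $h$, evaluated at $\beta$.

\begin{proposition}\label{propvar}
The following variational formul\ae\ hold:
\begin{equation}\label{var}
\frac{\p z_R}{\p\alpha}=-p_1(R)\;,\qquad
\frac{\p z_R}{\p\beta}=-p_2(R)\;,\qquad
\frac{\p^2z_R}{\p\alpha\,\p\beta}=-\res_R\frac{dp_1\,dp_2}{v}=-\frac{dp_1}{dh}(R)\;.
\end{equation}
\end{proposition}

\begin{proof}
Since $v$ vanishes at $R$, the motion of $R$ does not contribute to the first derivatives of $z_R$. Since $h(R)=\beta$, we have $\p_\beta\, p_1(R)=(dp_1/dh)(R)$. By \eqref{defh} this is the residue in \eqref{var}.
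\end{proof}

The next theorem shows that the relative periods satisfy no linear relation along the family \eqref{defv}.

\begin{theorem}\label{thind}
Let $R_1,\dots,R_n$ be distinct simple zeros of $v$ at which $dp_2\neq0$, defined near $(\alpha_0,\beta_0)\in\R^2$. Suppose that $\sum_i\epsilon_iz_{R_i}$, with constant $\epsilon_i$, is an affine function of real $(\alpha,\beta)$ near this point. Then all $\epsilon_i$ vanish.
\end{theorem}

\begin{proof}
Fix $\alpha=\alpha_0$ and consider the meromorphic function $G=dp_1/dh$ on $\G$. By \eqref{var},
\begin{equation}\label{rel}
\sum_{i=1}^n\epsilon_i\,G(R_i(\beta))=0
\end{equation}
for real $\beta$ near $\beta_0$, and hence for complex $\beta$ as well. This identity persists under analytic continuation in $\beta$ along any path which avoids the critical values of $h$.

Near $P_\infty$ we have $h=\frac32k+O(1)$. Thus $P_\infty$ is a simple pole of $h$ and $G(P_\infty)=\frac23$. At any other pole of $h$ the differential $dp_1$ is holomorphic and $dh$ has a pole, so $G$ vanishes there.

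Fix an index $i$. The surface $\G$ with finitely many fibres of $h$ removed is connected. So there is a path to $\beta=\infty$ along which $R_i$ tends to $P_\infty$. The branches remain distinct under continuation, and $h$ is unramified at $P_\infty$. Therefore each $R_j$ with $j\neq i$ tends to another pole of $h$. In the limit, \eqref{rel} becomes $\frac23\epsilon_i=0$.
\end{proof}

\section{Resonances and linear instability}

From now on $g\geq1$. We write $r=(x,y)$ and
\[
a=\im p_1\;,\qquad b=\im p_2\;,\qquad c=\im p_3\;,\qquad f=\frac{dp_2}{dp_1}\;.
\]
Following \cite{Kr89}, we call two distinct points $P,Q$ \emph{resonant} if $a(P)=a(Q)$ and $b(P)=b(Q)$. For such a pair \eqref{defM} takes the form
\begin{equation}\label{mode}
M(P,Q)=-i\,e^{i\kappa\cdot r+\lambda t}S_{\chi(\bx)}(P,Q)\;,
\end{equation}
where $\kappa=(\kappa_1,\kappa_2)\in\R^2$ and $\lambda\in\C$ are given by
\begin{equation}\label{kappa}
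\kappa_j=p_j(P)-p_j(Q)\;,\qquad \lambda=i\big(p_3(P)-p_3(Q)\big)\;.
\end{equation}
Thus $M$ is bounded in space, and its growth rate in time is $\re\lambda=c(Q)-c(P)$.

\begin{theorem}\label{thlin}
Let $g\geq1$. Every neighbourhood of the origin in $\R^2$ contains a closed disc $O$, disjoint from the line $\kappa_1=0$, with the following property. There are real-analytic maps $P,Q:O\to\Uc\cap\G^+$ with disjoint images, for a suitable $\Uc$, such that $P(\kappa),Q(\kappa)$ is a resonant pair with wave vector $\kappa$ and $\re\lambda(\kappa)>0$.

For every $\chi_0\in\T$ and $\kappa\in O$, the function $q=\p_x^2M(P(\kappa),Q(\kappa))$ is a nonzero solution of the linearized equation
\begin{equation}\label{lin}
(4q_t+6(uq)_x+q_{xxx})_x=3q_{yy}\;,
\end{equation}
and it is the product of $e^{i\kappa\cdot r+\lambda(\kappa)t}$ and a quasi-periodic function.
\end{theorem}

We first locate resonant pairs.

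\begin{lemma}\label{lemfold}
There is a point $P_0\in\G^+$ with $dp_1(P_0)\neq0$, every neighbourhood of which contains a resonant pair $P,Q$ with $\im f(P)>0>\im f(Q)$.
\end{lemma}

\begin{proof}
The harmonic function $a$ vanishes on $\G_\R$ and is positive on $\G^+$ near $P_\infty$. By the maximum principle, $a>0$ on $\G^+$. It follows that $dp_1$ has no zeros on $\G_\R$, since near such a zero $a$ would take both signs in $\G^+$. So the only pole of $f$ on $\G_\R$ is the simple pole at $P_\infty$.

Since $g\geq1$, the function $f$ must have another pole. By symmetry it has one in $\G^+$. Hence $\im f<0$ on a non-empty open subset of $\G^+$. This subset meets a component $C$ of a regular level set $\{a=a_0\}$, where $a_0>0$. Along $C$ the form $dp_1$ is real and nonzero. We use it to orient $C$, and then
\[
db=\im f\cdot dp_1\qquad\text{on } C\;.
\]
In particular $b$ is strictly decreasing on some part of $C$.

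If $C$ is a closed curve, then $b$ attains a maximum on it. Otherwise both ends of $C$ tend to $P_\infty$, where $b=2a_0\re p_1+O(1)$. In this case $b$ runs from $-\infty$ to $+\infty$ and decreases somewhere, so it again has a local maximum.

Let $P_0$ be a point of local maximum. Since $b$ is real-analytic and non-constant on $C$, we have $\im f>0$ just before $P_0$ and $\im f<0$ just after it. Every value slightly below $b(P_0)$ is taken once on each side of $P_0$, and this gives the required pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlin}]
Choose $\Uc$ containing $P_0$, and a small disc $D\subset\Uc\cap\G^+$ around $P_0$ on which $p_1$ is a coordinate. Take a pair in $D$ as in Lemma \ref{lemfold}. Its wave vector has $\kappa_1\neq0$, and it is as small as we please if $D$ is small.

At a point of $D$ where $\im f\neq0$, the functions $(a,b)$ are local coordinates. Indeed, the relation $dp_2=f\,dp_1$ gives
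\begin{equation}\label{jac}
\frac{\p(\re p_1,\re p_2)}{\p(a,b)}=\frac1{\im f}
\begin{pmatrix}-\re f&1\\-|f|^2&\re f\end{pmatrix}.
\end{equation}
So our pair extends to a real-analytic family of resonant pairs $P(a,b)$, $Q(a,b)$ over a small disc in the $(a,b)$-plane. Subtracting the matrices \eqref{jac} at the two points we find
\[
\det\frac{\p(\kappa_1,\kappa_2)}{\p(a,b)}=-\frac{|f(P)-f(Q)|^2}{\im f(P)\,\im f(Q)}>0\;.
\]
Hence $\kappa$ is a local coordinate on the family.

We claim that $c(Q)-c(P)$ does not vanish identically on the family. Suppose that it does. Let $\alpha$ and $\beta$ be the partial derivatives of the function $c(P(a,b))=c(Q(a,b))$ with respect to $a$ and $b$. For these values of the parameters, the real $1$-form $\im v=dc-\alpha\,da-\beta\,db$ vanishes at $P$ and at $Q$. Since $v$ is of type $(1,0)$, it vanishes at $P$ and $Q$ as well.

The differential $v$ has finitely many zeros, so the map $(a,b)\mapsto(\alpha,\beta)$ has finite fibres. By the constant rank theorem it is a diffeomorphism on some open set, and there we take $(\alpha,\beta)$ as parameters. At $P$ and $Q$ we have $dp_2=f\,dp_1\neq0$. Differentiating $h(P)=h(Q)=\beta$ with respect to $\beta$ shows that $dh\neq0$ at both points. Thus $P$ and $Q$ are simple zeros of $v$. Since $\alpha$ and $\beta$ are real, so are $\sigma P$ and $\sigma Q$, and these four zeros are distinct.

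Each of the functions $a,b,c$ takes equal values at $P$ and $Q$. Therefore
\[
z_P-z_{\sigma P}-z_Q+z_{\sigma Q}=2i\,\im(z_P-z_Q)=0
\]
on an open set of real $(\alpha,\beta)$. This contradicts Theorem \ref{thind} and proves the claim.

Choose a pair of the family with $c(Q)\neq c(P)$. Interchanging $P$ and $Q$ if necessary, we may assume that $\re\lambda>0$. We take for $O$ a small closed disc around the wave vector of this pair.

By Propositions \ref{propDT} and \ref{propM}, the function $u+2\p_x^2\log(1+\varepsilon M(P,Q))$ solves \eqref{KP} on any bounded set when $\varepsilon$ is small. Differentiating at $\varepsilon=0$ gives \eqref{lin}, and the form of $q$ follows from \eqref{mode}. Finally, suppose that $q$ vanishes identically in $x$ for some $y$ and $t$. Since $M$ is bounded in $x$, the derivative $\p_xM$ then vanishes too, contrary to Proposition \ref{propM}.
\end{proof}

We record a uniform version of the last step. Let $B$ be the unit disc in the $r$-plane. Let $F_{\chi_0,\kappa}(r)$ denote the solution $q$ of Theorem \ref{thlin} at $t=0$. It is real-analytic and nonzero in $r$, and continuous in $(\chi_0,\kappa)$. By compactness there is $c_0>0$ such that
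\begin{equation}\label{lower}
\|F_{\chi_0,\kappa}\|_{L^2(B)}\geq c_0\qquad\text{for all }(\chi_0,\kappa)\in\T\times O\;.
\end{equation}

\section{Nonlinear instability}

\subsection{Localized perturbations}

\begin{theorem}\label{thloc}
Let $u$ be a finite-gap solution of \eqref{KP} of genus $g\geq1$. There are $\delta,\gamma>0$ such that for every $T>0$ equation \eqref{KP} has a real smooth solution $u+q_T$ on $\R^2\times(-\infty,T]$ with the following properties.
\begin{enumerate}
\item For every $t\le T$, the function $q_T(\cdot,t)$ is the second $x$-derivative of a Schwartz function. Each Schwartz seminorm of that function is at most $Ce^{\gamma(t-T)}$, with $C$ independent of $t$ and $T$.
\item $\|q_T(\cdot,T)\|_{L^2(B)}\geq\delta$.
\item At time $T$, the uniform distance from $u+q_T$ to any almost periodic function of $r$ is at least $\delta/4$.
\end{enumerate}
\end{theorem}

Thus $q_T(\cdot,0)\to0$ in every Sobolev space as $T\to\infty$, while $q_T(\cdot,T)$ does not tend to zero in $L^2$. By (3), the instability cannot be removed by adjusting the phases or the spectral curve.

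For the proof we superpose the unstable modes. Put $X=O\cup(-O)$; the two discs are disjoint. We extend the maps of Theorem \ref{thlin} to $X$ by
\[
P(-\kappa)=\sigma Q(\kappa)\;,\qquad Q(-\kappa)=\sigma P(\kappa)\;.
\]
The new pairs are resonant, with wave vector $-\kappa$ and with $\lambda(-\kappa)=\overline{\lambda(\kappa)}$. Choose $\gamma>0$ such that $\re\lambda\geq2\gamma$ on $X$. The compact sets $P(X)$ and $Q(X)$ are disjoint, so the function
\[
K(\kappa,\kappa';\chi)=-i\,S_\chi(P(\kappa),Q(\kappa'))
\]
is smooth on $X\times X\times\T$.

Let $\mu$ be a finite complex measure on $X$ such that $\mu(-A)=\overline{\mu(A)}$ for all Borel sets $A$. Define
\begin{equation}\label{tau}
\tau=1+\sum_{n\geq1}\frac{\varepsilon^n}{n!}\,\tau_n\;,\qquad
\tau_n=\int_{X^n}\det\big[M(P(\kappa^i),Q(\kappa^j))\big]_{i,j=1}^n\,d\mu(\kappa^1)\cdots d\mu(\kappa^n)\;.
\end{equation}

\begin{lemma}\label{lemtau}
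Let $0<\varepsilon\leq1$ and $t\leq0$. The function $\tau$ is real and smooth, and $u+2\p_x^2\log\tau$ solves \eqref{KP} wherever $\tau>0$. The estimates
\begin{equation}\label{est}
\|\tau-1\|\leq C\varepsilon e^{\gamma t}\;,\qquad
\|\tau-1-\varepsilon\tau_1\|\leq C\varepsilon^2e^{\gamma t}
\end{equation}
hold uniformly in $\chi_0\in\T$ in the following two cases.
\begin{enumerate}
\item $\|\cdot\|$ is a $C^s(\R^2)$ norm. Then $C$ depends only on $s$ and on a bound for the total variation $\|\mu\|$.
\item $\|\cdot\|$ is a Schwartz seminorm, and $d\mu=m(\kappa)d\kappa$ with $m$ smooth and compactly supported in the interior of $X$. Then $C$ depends only on the seminorm and on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the factors $e^{i\varphi(P(\kappa^i))}$ out of the rows of the determinant and the factors $e^{-i\varphi(Q(\kappa^j))}$ out of the columns. The integrand of $\tau_n$ becomes
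\begin{equation}\label{integrand}
\exp\Big(\sum_{l=1}^n\big(i\kappa^l\cdot r+\lambda(\kappa^l)t\big)\Big)\,
\det\big[K(\kappa^i,\kappa^j;\chi(\bx))\big]_{i,j=1}^n\;.
\end{equation}
Derivatives with respect to $\bx$ act on $K$ through constant vector fields on $\T$. A derivative of order $s$ of the determinant is therefore a sum of $n^s$ determinants with bounded entries. Hadamard's inequality gives, for every multi-index $\nu$,
\begin{equation}\label{had}
|\p_\bx^\nu\tau_n|\leq C_\nu^n\,n^{|\nu|+n/2}\,\|\mu\|^n e^{2n\gamma t}\;.
\end{equation}
So the series \eqref{tau} converges with all its derivatives, and \eqref{est} holds in case (1).

In case (2), multiplication of the factor $e^{i\kappa^1\cdot r}$ by $x$ or by $y$ amounts to differentiating it with respect to $\kappa^1$. We integrate by parts in $\kappa^1$ at fixed $r$. The derivatives fall on $m(\kappa^1)$, on $e^{\lambda(\kappa^1)t}$, and on the first row or the first column of the determinant. Hadamard's inequality now gives, for multi-indices $\rho$ and $\nu$,
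\[
|r^\rho\,\p_r^\nu\tau_n|\leq C^n\,n^{|\nu|+n/2}\,(1+|t|)^{|\rho|}\,e^{2n\gamma t}\;,
\]
where $C$ depends on $\rho$, $\nu$ and $m$. Summation over $n$ gives \eqref{est}.

By \eqref{eqM}, complex conjugation transposes the matrix in \eqref{tau} and replaces each $\kappa^i$ by $-\kappa^i$. The symmetry of $\mu$ then shows that $\tau_n$ is real.

Suppose that $\mu=\sum_i\mu_i\delta_{\kappa^i}$ has finite support. Then \eqref{tau} is the expansion in principal minors of
\[
\det\big(\delta_{ij}+\varepsilon\mu_iM(P(\kappa^i),Q(\kappa^j))\big)\;,
\]
and Propositions \ref{propDT} and \ref{propM} show that $u+2\p_x^2\log\tau$ is a solution. A general $\mu$ is a weak limit of finitely supported measures of bounded total variation. By \eqref{integrand} and \eqref{had}, the corresponding functions $\tau$ converge locally uniformly with all derivatives. Hence equation \eqref{KP} holds in the limit.
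\end{proof}

\begin{proof}[Proof of Theorem \ref{thloc}]
Let $m_0\geq0$ be a smooth function of integral one, supported near the centre of $O$. By \eqref{lower} and uniform continuity, its support can be chosen so small that
\[
\Phi_{\chi_0}=\int_O F_{\chi_0,\kappa}\,m_0(\kappa)\,d\kappa
\quad\text{satisfies}\quad
\|\Phi_{\chi_0}\|_{L^2(B)}\geq c_0/2\quad\text{for all }\chi_0\in\T\;.
\]
For $\vartheta\in\{1,i\}$ take $d\mu=(\vartheta\, m_0(\kappa)+\bar\vartheta\, m_0(-\kappa))\,d\kappa$. Then $\p_x^2\tau_1=2\re(\vartheta\Phi_{\chi_0})$ at $t=0$. For each $\chi_0$, at least one of the two values of $\vartheta$ gives
\[
\|\re(\vartheta\Phi_{\chi_0})\|_{L^2(B)}\geq\frac{c_0}{2\sqrt2}\;,
\]
and we use that value.

By \eqref{est}, for small $\varepsilon$ we have $|\tau-1|\leq\frac12$ for all $t\leq0$ and all $\chi_0$. Then $\log\tau$ is a Schwartz function of $r$, with seminorms at most $C\varepsilon e^{\gamma t}$. Moreover $\log\tau=\varepsilon\tau_1+O(\varepsilon^2)$ in every seminorm. So $q=2\p_x^2\log\tau$ satisfies
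\[
\|q(\cdot,0)\|_{L^2(B)}\geq\sqrt2\,c_0\varepsilon-C\varepsilon^2\;.
\]
We fix $\varepsilon$, independent of $\chi_0$, so small that the right-hand side is at least $\delta:=c_0\varepsilon$.

The time translate $u(r,t+T)$ is the finite-gap solution with initial point $\chi(0,0,T)\in\T$. Apply the construction above to this point, and put $q_T(r,t)=q(r,t-T)$. This proves (1) and (2).

To prove (3), let $\tilde u$ be almost periodic, and evaluate all functions at time $T$. Since $u-\tilde u$ is almost periodic and $q_T$ tends to zero at infinity,
\[
\sup|u-\tilde u|=\limsup_{|r|\to\infty}|u+q_T-\tilde u|\leq\sup|u+q_T-\tilde u|\;.
\]
Therefore $2\sup|u+q_T-\tilde u|\geq\sup|q_T|\geq\delta/\sqrt\pi>\delta/2$.
\end{proof}

\subsection{Periodic perturbations}

Assume now that the periods of $dp_1$ and $dp_2$ belong to $\frac{2\pi}{L_1}\Z$ and $\frac{2\pi}{L_2}\Z$, respectively. Then $\chi(\bx)$ and $u$ have period $L_1$ in $x$ and period $L_2$ in $y$.

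\begin{theorem}\label{thper}
Let $g\geq1$. There are $N_0$ and $\delta,\gamma>0$ such that for every integer $N\geq N_0$ and every $T>0$ equation \eqref{KP} has a real smooth solution $u+q$ on $\R^2\times(-\infty,T]$, with periods $NL_1$ and $NL_2$, for which
\[
\|q(\cdot,t)\|_{C^s}\leq C_s\,e^{\gamma(t-T)}\qquad\text{for all } s\;.
\]
The constants $C_s$ do not depend on $N$ or $T$. At time $T$, the uniform distance from $u+q$ to any function with period $L_1$ in $x$ is at least $\delta$.
\end{theorem}

\begin{proof}
Choose the disc $O$ of Theorem \ref{thlin} so that $0<|\kappa_1|<2\pi/L_1$ on it. Then $|e^{i\kappa_1L_1}-1|\geq c_1>0$ on $O$. For all large $N$ this disc contains a point $\kappa$ of the lattice $\frac{2\pi}{NL_1}\Z\times\frac{2\pi}{NL_2}\Z$.

Take $\mu=\vartheta\delta_\kappa+\bar\vartheta\delta_{-\kappa}$ with $\vartheta\in\{1,i\}$. By \eqref{integrand}, the function $\tau$ has periods $NL_1$ and $NL_2$. For small $\varepsilon$, case (1) of Lemma \ref{lemtau} gives a solution $u+q$ with $q=2\p_x^2\log\tau$ and $\|q(\cdot,t)\|_{C^s}\leq C_se^{\gamma t}$ for $t\le 0$. At $t=0$ we have, uniformly in $\chi_0$ and $\kappa$,
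\[
q(x+L_1,y)-q(x,y)=4\varepsilon\re\big(\vartheta\,(e^{i\kappa_1L_1}-1)\,F_{\chi_0,\kappa}\big)+O(\varepsilon^2)\;.
\]
By \eqref{lower}, for one of the two values of $\vartheta$ the $L^2(B)$ norm of the first term on the right is at least $2\sqrt2\,c_0c_1\varepsilon$. So we can fix $\varepsilon$ and $\delta>0$ such that the supremum of the left-hand side is at least $2\delta$ for all $\chi_0$ and $\kappa$. Since $u$ has period $L_1$, the function $u+q$ is then at distance at least $\delta$ from every function with this period. It remains to translate time by $T$, as in the proof of Theorem \ref{thloc}.
\end{proof}

The condition $g\geq1$ cannot be dropped. For $g=0$ the solution is constant, and the $L^2$ norm of a localized or periodic perturbation of a constant is conserved. Hence the constants are the only stable finite-gap solutions of KP-I. The genus enters the proof at one place, in Lemma \ref{lemfold}, where it forces $dp_2/dp_1$ to have a non-real pole. That pole produces resonances, and the independence of the relative periods makes some of them grow.

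\begin{thebibliography}{99}

\bibitem{ABW} M.~J.~Ablowitz, G.~Biondini, Q.~Wang, \emph{Whitham modulation theory for the Kadomtsev--Petviashvili equation}, Proc. R. Soc. A 473 (2017); arXiv:1610.03478.

\bibitem{DN} B.~A.~Dubrovin, S.~M.~Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv. 32 (1989), 269--288.

\bibitem{EFM} N.~Ercolani, M.~G.~Forest, D.~W.~McLaughlin, \emph{Geometry of the modulational instability III. Homoclinic orbits for the periodic sine-Gordon equation}, Physica D 43 (1990), 349--384.

\bibitem{Fay} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{GO} P.~G.~Grinevich, A.~Yu.~Orlov, \emph{Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_j$ and Segal--Wilson $\tau$-function}, in: Problems of Modern Quantum Field Theory, Springer, 1989, 86--106.

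\bibitem{HSS} S.~Hakkaev, M.~Stanislavova, A.~Stefanov, \emph{Transverse instability for periodic waves of KP-I and Schr\"odinger equations}, Indiana Univ. Math. J. 61 (2012); arXiv:1012.3065.

\bibitem{Haragus} M.~Haragus, \emph{Transverse spectral stability of small periodic traveling waves for the KP equation}, Stud. Appl. Math. 126 (2011); arXiv:1004.2183.

\bibitem{JZ} M.~A.~Johnson, K.~Zumbrun, \emph{Transverse instability of periodic traveling waves in the generalized Kadomtsev--Petviashvili equation}, SIAM J. Math. Anal. 42 (2010); arXiv:0909.1857.

\bibitem{KP} B.~B.~Kadomtsev, V.~I.~Petviashvili, \emph{On the stability of solitary waves in weakly dispersing media}, Sov. Phys. Dokl. 15 (1970), 539--541.

\bibitem{Kr77} I.~M.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{Kr89} I.~M.~Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys 44:2 (1989), 145--225.

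\bibitem{KSF} E.~A.~Kuznetsov, M.~D.~Spector, G.~E.~Fal'kovich, \emph{On the stability of nonlinear waves in integrable models}, Physica D 10 (1984), 379--386.

\bibitem{Little} J.~B.~Little, \emph{Translation manifolds and the converse of Abel's theorem}, Compositio Math. 49 (1983), 147--171.

\bibitem{LW} Y.~Liu, J.~Wei, \emph{Nondegeneracy, Morse index and orbital stability of the KP-I lump solution}, Arch. Ration. Mech. Anal. 234 (2019), 1335--1389.

\bibitem{MS} V.~B.~Matveev, M.~A.~Salle, \emph{Darboux transformations and solitons}, Springer, 1991.

\bibitem{OS} W.~Oevel, W.~Schief, \emph{Darboux theorems and the KP hierarchy}, in: Applications of Analytic and Geometric Methods to Nonlinear Differential Equations, Kluwer, 1993, 193--206.

\bibitem{RT} F.~Rousset, N.~Tzvetkov, \emph{Transverse nonlinear instability for two-dimensional dispersive models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 477--496.

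\bibitem{Zakharov} V.~E.~Zakharov, \emph{Instability and nonlinear oscillations of solitons}, JETP Lett. 22 (1975), 172--173.

\bibitem{ZM} V.~E.~Zakharov, S.~V.~Manakov, \emph{Construction of higher-dimensional nonlinear integrable systems and of their solutions}, Funct. Anal. Appl. 19 (1985), 89--101.

\end{thebibliography}

\end{document}
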